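\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bo}{\partial}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Furstenberg maps to isotropic flags]{Furstenberg maps to isotropic flags\\ in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let a locally compact group act on the infinite dimensional symmetric space $X_p(\K)$ of rank $p$, with no invariant finite dimensional subspace in the underlying Hilbert space. We show that every strong boundary has a unique equivariant map to the maximal isotropic subspaces, and that this map contains all other Furstenberg maps. For geometrically dense actions, existence was known for $p\leq2$. For Zariski dense actions, we obtain a map to the chambers from any amenable doubly ergodic space. In the real case and in each rank $p\geq3$, we construct a geometrically dense action with no Furstenberg map to isotropic subspaces of smaller dimension. In particular geometric density does not imply Zariski density, which answers a question of Duchesne, L\'ecureux and Pozzetti.
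\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Since the work of H.~Furstenberg and G.~Margulis, linear representations have been studied through equivariant maps from a measurable boundary to a flag manifold. In finite dimension the picture is complete: a Zariski dense representation in a non-compact simple Lie group gives a map from any strong boundary to the manifold of chambers (see \cite[\S3]{BF}).

For the symmetric spaces $X_p(\K)$ of $\OO(p,\infty)$, $\mathbf U(p,\infty)$ and $\mathbf{Sp}(p,\infty)$, the flag manifolds are not compact. The following results are available.
\begin{enumerate}[(i)]
\item B.~Duchesne \cite[Theorem 1.7]{D13} obtained a map to the visual boundary $\bo X_p(\K)$ for every non-elementary action. It yields a non-zero isotropic subspace, with no control on its dimension.
\item For strong boundaries, this was extended to CAT(0) spaces of finite telescopic dimension by U.~Bader, B.~Duchesne and J.~L\'ecureux \cite{BDL}, and to cocycles by F.~Sarti and A.~Savini \cite{SS}. The target is still the visual boundary.
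\item For strong boundaries of countable groups, B.~Duchesne, J.~L\'ecureux and M.~B.~Pozzetti \cite[Theorem 1.7]{DLP} reached the maximal isotropic subspaces in two cases: geometrically dense actions with $p\leq 2$, and Zariski dense actions. They left open the geometrically dense case for $p>2$, and asked whether the two notions of density agree.
\end{enumerate}
We determine which isotropic flags can be reached.

\subsection{Geometry}
Let $\K$ be $\R$, $\C$ or $\mathbb H$, and let $\Hil$ be a separable right $\K$-Hilbert space of infinite dimension. Fix a subspace $E_0$ of dimension $p\geq1$. Let $Q$ be the Hermitian form which is the scalar product on $E_0$ and its opposite on $E_0^\bot$, these two subspaces remaining orthogonal. We write $Q(x)=Q(x,x)$, and $\OO$ for the group of linear isometries of $Q$. From now on, orthogonality refers to $Q$. The space $X=X_p(\K)$ is the set of positive definite subspaces of dimension $p$.

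We denote by $\Gr$ the disjoint union of the Grassmannians of finite dimensional subspaces of $\Hil$, with their norm topologies, and by $\I_k$ the set of totally isotropic subspaces of dimension $k$. The boundary $\bo X$ is a spherical building whose simplices are the flags of totally isotropic subspaces \cite[\S\S5--6]{D13}, \cite[\S2.2]{DLP}. A \emph{chamber} is such a flag of length $p$. Two flags $(V_i)$, $(V_i')$ with the same dimensions are \emph{opposite} if $V_i'\cap V_i^\bot=0$ for all $i$.

Throughout the paper, $G$ is a locally compact second countable group acting continuously by isometries on $X$. It then acts on $\Gr$ (see section \ref{isom}). Let $\widetilde G$ be the group of elements of $\OO$ that act on $X$ as an element of $G$. The action is
\begin{itemize}
\item \emph{purely infinite dimensional} if no non-zero element of $\Gr$ is invariant;
\item \emph{geometrically dense} if there is no fixed point in $\bo X$ and no invariant non-empty closed totally geodesic subspace other than $X$;
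\item \emph{Zariski dense} if every real polynomial in finitely many coefficients $g\mapsto\re Q(gx,y)$ that vanishes on $\widetilde G$ vanishes on $\OO$.
\end{itemize}
The first condition is the weakest. It holds for irreducible representations, and it follows from each of the other two. Zariski density in the sense of \cite{DLP} implies the third condition. See Lemma \ref{density}.

\subsection{Furstenberg maps}
A \emph{$G$-map} is a measurable equivariant map, considered up to null sets. As in \cite{D13}, a \emph{$G$-boundary} is an amenable $G$-space $B$ such that $B\times B$ is ergodic. We also use the more restrictive \emph{boundary pairs} $(B_-,B_+)$ of Bader and Furman, recalled in section \ref{bnd}. The space $B$ is a \emph{strong boundary} if $(B,B)$ is a boundary pair.

\begin{theo}\label{main}
Let $(B_-,B_+)$ be a boundary pair for $G$. If the action on $X_p(\K)$ is purely infinite dimensional, there are $G$-maps $\varphi_\pm\colon B_\pm\to\I_p$ with the following properties almost everywhere.
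\begin{enumerate}[(i)]
\item The subspaces $\varphi_-(b_-)$ and $\varphi_+(b_+)$ are opposite.
\item Every $G$-map $F\colon B_\pm\to\Gr$ satisfies $F(b)\subseteq\varphi_\pm(b)$. In particular $\varphi_\pm$ is the only $G$-map $B_\pm\to\I_p$.
\item Every $G$-map $F\colon B_-\times B_+\to\Gr$ satisfies $F(b_-,b_+)\subseteq\varphi_-(b_-)\oplus\varphi_+(b_+)$.
\end{enumerate}
\end{theo}

This settles the geometrically dense case in all ranks. The hypothesis is also necessary, since by (ii) and (i) an invariant element of $\Gr$ lies in $\varphi_-(b_-)\cap\varphi_+(b_+)=0$. For a general non-elementary action, the theorem controls all Furstenberg maps up to a finite dimensional representation.

\begin{cor}\label{general}
Let $B$ belong to a boundary pair and assume that $G$ fixes no point of $\bo X$. Let $\Hil_f$ be the closed span of the invariant elements of $\Gr$. Then $\Hil=\Hil_f\oplus\Hil_f^\bot$ and there is a $G$-map $\varphi$ from $B$ to the maximal isotropic subspaces of $\Hil_f^\bot$. Every $G$-map $F\colon B\to\Gr$ satisfies $F(b)\subseteq S\oplus\varphi(b)$ for some invariant $S\in\Gr$.
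\end{cor}

For a Poisson boundary, the map is the limit of the random walk. No moment condition is needed.

\begin{cor}\label{walk}
Assume the action is purely infinite dimensional. Let $(w_n)$ be the random walk of a spread-out generating measure on $G$, let $b$ be its limit in the Poisson boundary $B$, and let $\varphi\colon B\to\I_p$ be the $G$-map. Almost surely, $w_nE\to\varphi(b)$ in $\Gr$ for every $E\in X$. In particular all $p$ hyperbolic principal angles between $E_0$ and $w_nE_0$ tend to infinity.
\end{cor}

Under Zariski density we reach the chambers, and the original notion of boundary is enough.

\begin{theo}\label{chambers}
Let $B$ be a $G$-boundary. If the action on $X_p(\K)$ is Zariski dense, there is a $G$-map from $B$ to the set of chambers of $\bo X_p(\K)$ which sends almost every pair of points to opposite chambers.
\end{theo}

By analogy with finite dimension, one could expect the same conclusion from geometric density. This fails, and no other type of flag can replace $\I_p$ in Theorem \ref{main}.

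\begin{theo}\label{optimal}
For every $p\geq3$, there are a finitely generated free group $\Gamma$, a strong boundary $B$ of $\Gamma$ and a geometrically dense action of $\Gamma$ on $X_p(\R)$ with no $\Gamma$-map $B\to\I_k$ for any $0<k<p$. This action is not Zariski dense.
\end{theo}

Thus \cite[Question 1.6]{DLP} has a negative answer. Our last result makes the weakest assumption both on the boundary and on the action.

\begin{theo}\label{weak}
Let $B$ be a $G$-boundary. If the action on $X_p(\K)$ is purely infinite dimensional, there is a $G$-map $V\colon B\to\I_k$ with $k>p/2$ such that
\[V(b)\oplus\big(V(b')\cap V(b)^\bot\big)\in\I_p\quad\text{for almost every }(b,b').\]
In particular $k=p$ if $p\leq 2$.
\end{theo}

We do not know whether one can take $k=p$ in the remaining case, where $p\geq3$, the $G$-boundary is not strong and the action is not Zariski dense.

The idea behind Theorem \ref{main} is to consider all finite dimensional subspaces, isotropic or not. Amenability provides an equivariant one of dimension at least $p$, and ergodicity forbids dimensions larger than $p$. For the first step we apply the measurable Adams--Ballmann theorem of \cite{D13} to a quotient $V^\bot/V$, as is done in \cite{DLP}.

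\part{Geometry}

\section{Isometries and subspaces}
\subsection{Isometries}\label{isom}
Every isometry of $X$ is induced by an isometry of $Q$, which is linear or, when $\K=\C$, conjugate-linear. This lift is unique up to a central scalar of modulus one. See \cite[Theorem 1.5]{D13} for $\K=\R$ and \cite{D19} in general. Hence $G$ acts on $\Gr$, and the action respects sums, intersections and orthogonality.

If $g_n\to e$ in $G$, suitable lifts $T_n$ converge strongly to the identity. Indeed, a positive line is an intersection of two elements of $X$, so $T_nx=x\lambda_n(x)+o(1)$ with $|\lambda_n(x)|=1$ for every positive vector $x$. Comparing $x$, $y$ and $x+y$ shows that one sequence $\lambda_n$ works on an open set of vectors, hence on $\Hil$ by real linearity. Comparing $x$ and $x\mu$ for $\mu\in\K$ then shows that $T_n$ is eventually linear and that $\lambda_n$ is asymptotically central. In particular the action on $\Gr$ is continuous.

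\subsection{Non-negative subspaces}
Let $\mathcal D$ be the set of subspaces of dimension $p$ on which $Q\geq0$. They are the graphs $L_Z$ of the operators $Z\colon E_0\to E_0^\bot$ with $\|Z\|\leq1$. The \emph{radical} of a subspace $M$ is $\rad M=M\cap M^\bot$. It is totally isotropic, so its dimension is at most $p$. We call $M\in\Gr$ \emph{large} if it contains an element of $\mathcal D$.

\begin{lem}\label{linear}
\begin{enumerate}[(i)]
\item If $L,L'\in\mathcal D$ and $L\cap L'=0$, then $L\cap L'^\bot=0$.
\item Let $M$ be large and $V=\rad M$. Then $-Q$ is positive definite on $M^\bot/V$, and $M$ contains some $L\in\mathcal D$ with $\rad L=V$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $Q\leq0$ on $L_Z^\bot=\{Z^*y+y\mid y\in E_0^\bot\}$. By the Cauchy--Schwarz inequality, the isotropic vectors of a semi-definite subspace form its radical. A vector of $L\cap L'^\bot$ is isotropic, so it lies in $L'^{\bot\bot}=L'$. This gives (i). Likewise $Q\leq0$ on $M^\bot$, whose radical is $V$.

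Let $L_0\in\mathcal D$ be contained in $M$. Since $L_0+V$ is non-negative, $V\subseteq L_0$. The non-degenerate space $M/V$ contains the non-negative subspace $L_0/V$, hence a positive definite subspace of the same dimension. Take for $L$ its preimage.
\end{proof}

Let $M$ be large with radical $V$, and set
\[\mathcal N_M=\{N\in\Gr\mid M\subseteq N\subseteq V^\bot\}.\]
Since $V^\bot=M+M^\bot$, an element $N$ of $\mathcal N_M$ is determined by the finite dimensional subspace $(N\cap M^\bot)/V$ of $M^\bot/V$. The Hausdorff distance between the closed unit balls of these subspaces, for the norm $\sqrt{-Q}$, is a separable metric $d_M$ on $\mathcal N_M$. It is a Borel function of $(M,N,N')$, as one sees by choosing bases in a Borel way. Every $g\in G$ induces an isometry $\mathcal N_M\to\mathcal N_{gM}$.

We also need an invariant of pairs $L,L'\in\mathcal D$ with $L\cap L'=0$. Choose bases $(x_i)$ of $L$ and $(y_j)$ of $L'$, with Gram matrices $A,A'\geq0$. The matrix $C=(Q(x_i,y_j))$ is invertible by Lemma \ref{linear}. Set
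\[\tau(L,L')=\re\tr\big((C^*)^{-1}A'C^{-1}A\big).\]
This number does not depend on the bases. The function $\tau$ is continuous and $G$-invariant, and it vanishes when $L\in\I_p$.

\begin{lem}\label{tau}
If $\tau(L,L')=0$, then $L'\cap(\rad L)^\bot\subseteq\rad L'$.
\end{lem}
\begin{proof}
The number $\tau(L,L')$ is the squared Hilbert--Schmidt norm of $A'^{1/2}C^{-1}A^{1/2}$. Hence $A'C^{-1}A=0$. A vector of $L'$ with coordinates $v$ is orthogonal to $\rad L=\ker A$ exactly when $Cv$ is in the image of $A$. In that case $A'v=0$.
\end{proof}

\subsection{Contraction}
The next lemma is an infinite dimensional form of a classical step in the theory of random matrix products \cite{F,GR}.

\begin{lem}\label{contraction}
Let $\lambda$ be a probability measure on $\I_p$ such that $\lambda\{L\mid L\cap S\neq0\}=0$ for all $S\in\Gr$. Let $g_n$ be isometries such that $g_n\lambda$ converges weakly to the Dirac mass at $L_+\in\I_p$.
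\begin{enumerate}[(i)]
\item For every $E\in X$, $g_nE\to L_+$ in $\Gr$.
\item There are $L_-\in\Gr$ and a subsequence along which $g_nL\to L_+$ uniformly on compact subsets of $\{L\in\mathcal D\mid L\cap L_-=0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We regard all operators as real linear. Write a lift of $g_n$ in blocks $\left[\begin{smallmatrix}\alpha_n&\beta_n\\ \gamma_n&\delta_n\end{smallmatrix}\right]$ on $E_0\oplus E_0^\bot$. It acts on graphs by $g_n\cdot Z=(\gamma_n+\delta_nZ)(\alpha_n+\beta_nZ)^{-1}$. Since $Q$ is preserved, the operators $\alpha_n^{-1}$, $N_n=\alpha_n^{-1}\beta_n$ and $D_n=(\delta_n^*)^{-1}$ have norm at most one, and $\delta_n^*\gamma_n=\beta_n^*\alpha_n$, $\delta_n^*\delta_n=1+\beta_n^*\beta_n$. So $D_n=\delta_n-\gamma_n\alpha_n^{-1}\beta_n$, and
\begin{equation}\label{mobius}
g_n\cdot Z-g_n\cdot 0=D_nZ(1+N_nZ)^{-1}\alpha_n^{-1}.
\end{equation}
Moreover $D_n$ is isometric on $\ker\beta_n$, whose codimension is at most $\dim_\R E_0$.

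Pass to a subsequence such that $N_n$ converges pointwise to some $N$ and $g_nL\to L_+$ for $\lambda$-almost every $L$. Let $L_-$ be the $\K$-span of the graph of $-N^*$. If $NZx=-x$, then $\|Zx+N^*x\|^2\leq0$. Thus $1+NZ$ is invertible when $L_Z\cap L_-=0$, which holds $\lambda$-almost surely.

We claim that $\alpha_n^{-1}\to0$. Otherwise, along a further subsequence, there are unit vectors $x_n$ with $\alpha_n^{-1}x_n\to y\neq0$. Set $h(Z)=Z(1+NZ)^{-1}y$. By \eqref{mobius}, $D_n(h(Z)-h(Z'))\to0$ for almost all $Z,Z'$. The space $\{h\mid D_nh\to0\}$ has real dimension at most $\dim_\R E_0$, because a subspace of larger finite dimension meets every $\ker\beta_n$ non-trivially. So $h(Z)$ lies almost surely in a fixed $S\in\Gr$. The non-zero vector $(1+NZ)^{-1}y+h(Z)$ then belongs to $L_Z\cap(E_0+S)$. This contradicts the assumption on $\lambda$.

By the claim and \eqref{mobius}, $g_n\cdot Z-g_n\cdot0\to0$ uniformly on compact sets where $1+NZ$ is invertible. Using one $\lambda$-typical $Z$, we get $g_nE_0\to L_+$, and (ii) follows. The operator $1+NZ$ is also invertible when $\|Z\|<1$. Since the argument applies to every subsequence, (i) holds.
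\end{proof}

\subsection{Density}
\begin{lem}\label{density}
A geometrically dense or Zariski dense action is purely infinite dimensional. If an action is not Zariski dense, then $\widetilde G$ lies in a proper subgroup of $\OO$ cut out by polynomials of bounded degree in the matrix coefficients for some Hilbert basis.
\end{lem}
Such a subgroup is a standard algebraic subgroup in the terminology of \cite{DLP}.
\begin{proof}
Let $S\in\Gr$ be non-zero and invariant. For non-zero $x\in S$ and $y\in S^\bot$, the coefficient $\re Q(gx,y)$ vanishes on $\widetilde G$ but not on $\OO$. If $\rad S\neq0$, it defines a fixed point in $\bo X$. Otherwise the reflection in $S$ is a non-trivial isometry of $X$ commuting with $G$. Its fixed set is a non-empty proper invariant totally geodesic subspace.

Now let $f$ be a polynomial vanishing on $\widetilde G$ but not on $\OO$. Set $\mathcal A=\{h\in\OO\mid f(\widetilde Gh)=0\}$. The group $\{g\in\OO\mid g\mathcal A=\mathcal A\}$ contains $\widetilde G$ and is contained in $\mathcal A\neq\OO$. It is defined by the equations $f(\gamma g^{\pm1}h)=0$ for $\gamma\in\widetilde G$ and $h\in\mathcal A$. Each equation depends continuously on a finite tuple of vectors, so countably many of them suffice. The Gram--Schmidt process gives a Hilbert basis whose linear span contains all the vectors involved.
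\end{proof}

\section{An action built on a tree}\label{tree}
In this section $\K=\R$ and $p\geq3$. We twist by rotations the exponential kernel that M.~Burger, A.~Iozzi and N.~Monod \cite{BIM} use to embed trees in $X_1(\R)$.

\subsection{Construction}
Let $m=p(p-1)/2$, let $\Gamma$ be the free group of rank $m+1$ and let $T$ be its Cayley tree. Denote by $e_0,\dots,e_{2m+1}$ the edges at the base vertex $o$. Let $C_i\subset\bo T$ be the set of ends of the rays that leave $o$ through $e_i$. Choose $u_1,\dots,u_m\in\mathrm{SO}(p)$ close to the identity such that the matrices $u_j-u_j^{-1}$ span $\mathfrak{so}(p)$. Set
\[u(e_{2j},e_{2j+1})=u_j,\qquad u(e_{2j+1},e_{2j})=u_j^{-1}\qquad(1\leq j\leq m),\]
and $u(e_i,e_l)=I$ for the other pairs $i\neq l$. Extend $u$ by $\Gamma$-invariance to all pairs of adjacent edges. If $e=f_0,f_1,\dots,f_n=f$ is the shortest chain of adjacent edges from $e$ to $f$, set
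\[K(e,f)=2^nu(f_0,f_1)\cdots u(f_{n-1},f_n).\]
The formula $Q(\delta_ex,\delta_fy)=\langle x,K(e,f)y\rangle$ defines an invariant symmetric form on the finitely supported functions from the edges to $\R^p$. It is positive definite on $\delta_{e_0}\R^p$.

For a vertex $v$, let $e$ be the edge at $v$ closest to $e_0$. Let $N_v$ be spanned by the images of the maps $\delta_f-\delta_eK(e,f)$, where $f$ runs over the other edges at $v$. We have $K(e',f)=K(e',e)K(e,f)$ whenever the chain from $e'$ to $f$ contains $e$. It follows that our space is the orthogonal sum of $\delta_{e_0}\R^p$ and the $N_v$. The Gram matrix of $N_v$ has blocks $K(f,f')-K(f,e)K(e,f')$. When all the $u_j$ are trivial, these blocks are $-3I$ on the diagonal and $-2I$ elsewhere, and the matrix is negative definite. Only finitely many Gram matrices occur, so all $N_v$ are negative definite once the $u_j$ are close enough to $I$.

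The completion thus has signature $(p,\infty)$. The group $\Gamma$ acts on it by bounded operators, since the norms attached to two positive definite subspaces of dimension $p$ are equivalent.

For $\xi\in\bo T$, let $(f_n)$ be the chain from $e_0$ to $\xi$, and set
\[\iota_\xi x=\lim_{n\to\infty}\delta_{f_n}K(e_0,f_n)^{-1}x,\qquad\varphi(\xi)=\iota_\xi(\R^p).\]
The increments of this sequence lie in distinct spaces $N_v$, and $Q$ takes the value $4^{-n}\|x\|^2$ on the $n$-th term. So the limit exists, is continuous in $\xi$, and $\varphi(\xi)$ is totally isotropic of dimension $p$. Looking at components in distant $N_v$, we see that the subspaces $\varphi(\xi)$ are linearly independent. For $\gamma\in\Gamma$, we have $\gamma\iota_\xi=\iota_{\gamma\xi}\,s$, where $s$ is the similarity $K(e_0,\gamma f_n)K(e_0,f_n)^{-1}$ for large $n$.

Define $\iota_\xi^\dagger$ by $\langle x,\iota_\xi^\dagger v\rangle=Q(\iota_\xi x,v)$ and set $K(\xi,\eta)=\iota_\xi^\dagger\iota_\eta$. For $\xi\neq\eta$ this matrix equals $K(f,e_0)^{-1}K(f,f')K(e_0,f')^{-1}$, where $f,f'$ are edges of the two chains after they separate. So it is invertible, and
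\begin{equation}\label{kernel}
K(\xi,\eta)=\tfrac12u(e_i,e_l)\quad\text{for }\xi\in C_i,\ \eta\in C_l,\ i\neq l,\ i,l\geq1.
\end{equation}
Let $\Hil$ be the closed span of the $\varphi(\xi)$. It has infinite dimension and contains $\varphi(\xi)\oplus\varphi(\eta)$, of signature $(p,p)$. Hence it has signature $(p,\infty)$, and $\Gamma$ acts on the associated space $X_p(\R)$.

\subsection{Geometric density}
\begin{prop}\label{treedense}
This action is geometrically dense.
\end{prop}
\begin{proof}
Let $\gamma\neq1$ have translation length $l$, attracting end $\xi$ and repelling end $\eta$. It acts on $\varphi(\xi)$ and $\varphi(\eta)$ by similarities of ratios $2^l$ and $2^{-l}$, and isometrically on the negative definite orthogonal complement of their sum. The pairs $(\xi,\eta)$ obtained this way are dense in $\bo T\times\bo T$.

Suppose $S\in\Gr$ is invariant and contains $x\neq0$. Choose $\gamma$ such that $x\notin\varphi(\eta)^\bot$. The sequence $2^{-nl}\gamma^nx$ accumulates at a non-zero vector of $S\cap\varphi(\xi)$. Then $S$ meets each of the infinitely many independent subspaces $\varphi(\xi')$, $\xi'\in\Gamma\xi$, which is absurd. In particular there is no fixed point at infinity.

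Let $Y$ be a non-empty invariant closed totally geodesic subspace. Let $\mathfrak g$ be the set of $Q$-skew operators $A$ of finite rank such that $\exp(\R A)$ preserves $Y$. It is $\Gamma$-invariant, and norm closed among operators of finite rank. It is a Lie algebra, because any two of its elements are supported on a non-degenerate $S\in\Gr$, and the stabilizer of $Y$ in the orthogonal group of $S$ is closed.

For $\xi\neq\eta$, let $D(\xi,\eta)$ be $1$ on $\varphi(\xi)$, $-1$ on $\varphi(\eta)$ and $0$ on the orthogonal complement. For $\gamma$ as above, the orbit of $\{\iota_\xi x+\iota_\eta K(\xi,\eta)^{-1}x\mid x\in\R^p\}$ under $\exp(\R D(\xi,\eta))$ is an axis of $\gamma$. Its projection to $Y$ is a parallel axis \cite[II.6.2 and II.6.8]{BH}. Parallel geodesics have the same transvections, and transvections along a geodesic of $Y$ preserve $Y$. So $D(\xi,\eta)\in\mathfrak g$. By continuity this holds for all $\xi\neq\eta$.

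Take $\xi\in C_1$, $\zeta\in C_{2j}$ and $\eta\in C_{2j+1}$. By \eqref{kernel}, $D(\xi,\eta)=2(\iota_\xi\iota_\eta^\dagger-\iota_\eta\iota_\xi^\dagger)$, and similarly for $D(\xi,\zeta)$. The component of $D(\xi,\zeta)$ for the eigenvalue $2$ of $\operatorname{ad}D(\xi,\eta)$ lies in $\mathfrak g$, and it equals
\[(2\iota_\xi\iota_\eta^\dagger)\,D(\xi,\zeta)\,(2\iota_\eta\iota_\xi^\dagger)=2\iota_\xi(u_j-u_j^{-1})\iota_\xi^\dagger.\]
Thus $\mathfrak g$ contains $\mathfrak n_\xi=\iota_\xi\,\mathfrak{so}(p)\,\iota_\xi^\dagger$ for $\xi\in C_1$. By invariance, it does so for every $\xi$.

For $\xi\neq\eta$, the orthogonal Lie algebra of $\varphi(\xi)\oplus\varphi(\eta)$ is $\mathfrak n_\xi\oplus\mathfrak{gl}_p\oplus\mathfrak n_\eta$. The brackets between $\mathfrak n_\xi$ and $\mathfrak n_\eta$ are the products of two skew-symmetric matrices, and these span $\mathfrak{gl}_p$ because $p\geq3$. So $\mathfrak g$ contains $xQ(y,\cdot)-yQ(x,\cdot)$ for $x\in\varphi(\xi)$ and $y\in\varphi(\eta)$. By bilinearity and continuity, it contains these operators for all $x,y\in\Hil$. They span the skew operators of finite rank, whose exponentials act transitively on $X$. Hence $Y=X$.
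\end{proof}

\part{Furstenberg maps}

\section{Boundaries and amenability}\label{bnd}
\subsection{Boundary pairs}
A \emph{$G$-space} is a standard Borel space with a Borel action and a quasi-invariant probability measure. Amenability is meant in the sense of Zimmer.

Let $\mathcal M\to\mathcal T$ be an equivariant Borel map between standard Borel spaces with $G$-actions. Suppose its fibers carry a Borel family of separable metrics preserved by $G$. The projection $B_-\times B_+\to B_+$ is \emph{relatively isometrically ergodic} if, in every such situation, a $G$-map $B_-\times B_+\to\mathcal M$ depends only on $b_+$ as soon as its image in $\mathcal T$ does. Two amenable $G$-spaces form a \emph{boundary pair} if both projections have this property \cite[Definition 2.3]{BF}. In that case every $G$-map from $B_\pm$ to a separable metric space with an isometric action is constant, and a strong boundary is a $G$-boundary \cite[Remarks 2.4]{BF}. The Poisson boundaries of a spread-out generating measure and of its reflection form a boundary pair \cite[Theorem 2.7]{BF}.

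In the rest of this section, $(B,\nu)$ is a $G$-boundary or belongs to a boundary pair. Every $G$-map $f$ from $B$ to a countable set is then constant. For a $G$-boundary, this is because the invariant set $\{f(b)=f(b')\}$ has positive measure. In particular a $G$-map to $\Gr$ has constant dimension.

\begin{lem}\label{position}
Assume the action is purely infinite dimensional. For every $G$-map $F\colon B\to\Gr$ and every $S\in\Gr$, we have $F(b)\cap S=0$ almost surely.
\end{lem}
\begin{proof}
Among the subspaces $A\subset\Hil$ of at most countable algebraic dimension, choose one that maximizes $\int\dim(F(b)\cap A)\,d\nu(b)$. The sum of a maximizing sequence is such a subspace. Set $F_0(b)=F(b)\cap A$. For any other subspace $A'$ of this kind, maximality applied to $A+A'$ gives $F(b)\cap A'\subseteq F_0(b)$ almost surely. Taking $A'=g^{\pm1}A$ shows that $F_0$ is a $G$-map. Taking $A'=S$ shows that it suffices to prove $F_0=0$.

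Suppose $F_0\neq0$. We conclude with a minimal dimension argument that goes back to Furstenberg \cite{F}. Since $A$ is an increasing union of a sequence in $\Gr$, there is $R\in\Gr$ such that $B_R=\{b\mid F_0(b)\subseteq R\}$ has positive measure. Let $\mathcal R$ be the set of such $R$ of minimal dimension. It is invariant. For $R\neq R'$ in $\mathcal R$, the set $B_R\cap B_{R'}=B_{R\cap R'}$ is null. So $\mathcal R$ is countable and, by ergodicity, the sets $B_R$ partition $B$ up to a null set. The resulting $G$-map $B\to\mathcal R$ is constant. Its value is a non-zero invariant element of $\Gr$, a contradiction.
\end{proof}

\subsection{Large subspaces}
Amenability enters only through the following result.

\begin{theo}[Theorem 1.8 in \cite{D13}]\label{AB}
Let $G$ act by a cocycle on a measurable field of complete CAT(0) spaces of finite telescopic dimension, over an ergodic amenable $G$-space. Then the boundary field has an invariant section, or the field has an invariant Euclidean subfield.
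\end{theo}

Here a point counts as a Euclidean subspace. We call a $G$-map $V\colon B\to\I_k$, $0\leq k\leq p$, \emph{maximal} if it is not strictly contained in another $G$-map with totally isotropic values. Maximal maps exist, since $k\leq p$ and $k=0$ is allowed.

\begin{prop}\label{large}
If $V$ is maximal, there is a $G$-map $M\colon B\to\Gr$ such that $M(b)$ is large and $\rad M(b)=V(b)$.
\end{prop}
\begin{proof}
If $k=p$, take $M=V$. Otherwise $W_b=V(b)^\bot/V(b)$ has signature $(p-k,\infty)$. A measurable choice of orthonormal bases identifies the symmetric spaces of the $W_b$ with $X_{p-k}(\K)$. This space has finite telescopic dimension \cite[Corollary 1.4]{D13}, and $G$ acts on the field by a cocycle. We apply Theorem \ref{AB}.

A point at infinity determines, in an equivariant way, a non-zero totally isotropic subspace, namely the largest member of its flag. This assignment is Borel: if the ray from the base point has tangent vector $Z$, with polar decomposition $U|Z|$, the subspace is the graph of $U$ over the image of $|Z|$. So an invariant section at infinity would contradict the maximality of $V$.

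There is therefore an invariant Euclidean subfield. The points of a Euclidean subspace are positive definite subspaces of $W_b$ of dimension $p-k$, and their sum has finite dimension \cite[Proposition 2.6 and its proof]{D13}. Let $M(b)\subseteq V(b)^\bot$ be the preimage of this sum. It is large and equivariant. It is measurable, because the sum can be computed from a countable dense family of sections. Finally $V\subseteq\rad M$, and equality holds by maximality.
\end{proof}

\section{Furstenberg maps from boundary pairs}
\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{large} gives $G$-maps $M_\pm\colon B_\pm\to\Gr$ with large values. Let $V_+=\rad M_+$. For a $G$-map $F\colon B_-\times B_+\to\Gr$, set
\[N_F(b_-,b_+)=M_+(b_+)+\big(F(b_-,b_+)\cap V_+(b_+)^\bot\big)\in\mathcal N_{M_+(b_+)}.\]
The spaces $(\mathcal N_M,d_M)$ form an invariant Borel family of separable metric spaces over the set of large subspaces. By relative isometric ergodicity, $N_F=N_F(b_+)$ depends only on $b_+$.

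Suppose now that $F$ depends only on $b_-$. By Lemma \ref{position} and Fubini's theorem, $F(b_-)\cap N_F(b_+)=0$ almost surely. Since $F(b_-)\cap V_+(b_+)^\bot$ is contained in $N_F(b_+)$, we obtain
\begin{equation}\label{key}
F(b_-)\cap V_+(b_+)^\bot=0.
\end{equation}
Hence $\dim F\leq\dim V_+\leq p$. By symmetry, every $G$-map $B_+\to\Gr$ also has dimension at most $p$. Taking $F=M_-$, we find
\[p\leq\dim M_-\leq\dim V_+\leq\dim M_+\leq p.\]
So $M_+=V_+$ takes its values in $\I_p$, and by symmetry so does $M_-$. Set $\varphi_\pm=M_\pm$.

Property (i) is \eqref{key} for $F=\varphi_-$. For (ii), the $G$-map $F+\varphi_\pm$ has dimension at most $p$, so it equals $\varphi_\pm$. For (iii), we may assume $F\supseteq\varphi_-$. By (i), $\Hil=\varphi_-\oplus\varphi_+^\bot$, so $F=\varphi_-\oplus(F\cap\varphi_+^\bot)\subseteq\varphi_-+N_F$. Since $N_F$ is a $G$-map on $B_+$, it is contained in $\varphi_+$ by (ii).
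\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
Every invariant subspace has trivial radical, because there is no fixed point at infinity. For a form of finite index, a closed non-degenerate subspace is complemented by its orthogonal \cite[Chapter IX, \S2]{Bo}. So $\Hil=\Hil_f\oplus\Hil_f^\bot$. By density, some invariant $S_0\in\Gr$ has the same positive index as $\Hil_f$. Its orthogonal complement $\Hil_1$ in $\Hil_f$ is negative definite.

The Grassmannians of $\Hil_1$ carry invariant separable metrics. Hence the projection of $F$ to $\Hil_1$ is a constant $S_1$, and we put $S=S_0\oplus S_1$. If $\Hil_f^\bot$ is negative definite, the projection of $F$ to it is likewise constant, hence zero, and we take $\varphi=0$. Otherwise Theorem \ref{main} applies to $\Hil_f^\bot$. It provides $\varphi$, which contains the projection of $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{walk}]
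Let $\nu$ be the harmonic measure and $\lambda=\varphi_*\nu$. For a bounded continuous function $f$ on $\I_p$, martingale convergence gives $\int f\,d(w_n\lambda)\to f(\varphi(b))$ almost surely. Countably many functions determine weak convergence, so $w_n\lambda$ converges almost surely to the Dirac mass at $\varphi(b)$. By Lemma \ref{position}, we may apply Lemma \ref{contraction}. The last assertion holds because the singular values of $Z$ are the hyperbolic tangents of the principal angles between $E_0$ and $L_Z$.
\end{proof}

\section{Furstenberg maps from doubly ergodic boundaries}
\begin{proof}[Proof of Theorem \ref{weak}]
Let $V\colon B\to\I_k$ be maximal and let $M$ be given by Proposition \ref{large}. By Lemma \ref{position}, $M(b)\cap M(b')=0$ almost surely. For large subspaces with trivial intersection, set
\[\overline\tau(M,M')=\max\{\tau(L,L')\mid L,L'\in\mathcal D,\ L\subseteq M,\ L'\subseteq M'\}.\]
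This function is upper semicontinuous and invariant. By double ergodicity, $\overline\tau(M(b),M(b'))$ is almost surely equal to a constant $c$.

We show that $c=0$ with the help of an auxiliary random walk. By the proof of Corollary \ref{walk}, a typical trajectory satisfies the hypothesis of Lemma \ref{contraction}. So there are $g_n\in G$, $L_+\in\I_p$ and $L_-\in\Gr$ as in part (ii) of that lemma. By Lemma \ref{position} and quasi-invariance, almost every $(b,b')\in B\times B$ satisfies
\[M(b)\cap L_-=0,\qquad M(b')\cap L_+=0,\qquad\overline\tau(g_nM(b),M(b'))=c\ \text{ for all }n.\]
The elements of $\mathcal D$ contained in $g_nM(b)$ converge uniformly to $L_+$. Since $\tau$ is continuous and $\tau(L_+,\cdot)=0$, we get $c=0$.

By Lemma \ref{linear}, choose $L\subseteq M(b)$ and $L'\subseteq M(b')$ in $\mathcal D$ with radicals $V(b)$ and $V(b')$. As $Q$ puts $L$ and $L'$ in duality, $L'\cap V(b)^\bot$ has dimension $p-k$. By Lemma \ref{tau}, it equals $V(b')\cap V(b)^\bot$. This proves the formula in the theorem, and shows that $Q$ has rank $2k-p$ on $V(b)\times V(b')$.

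If $2k=p$, then $V(b)$ and $V(b')$ are almost surely orthogonal. The elements of the support of $V_*\nu$ are then pairwise orthogonal. They span a non-zero invariant totally isotropic subspace, which is excluded. So $2k>p$.
\end{proof}

Zariski density is already used in \cite{DLP} to obtain opposition. In the next proof we also use it to break up each quotient of the flag.

\begin{proof}[Proof of Theorem \ref{chambers}]
Choose $G$-maps $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_m$ with totally isotropic values and with $m\geq0$ as large as possible. Then $V_m$ is maximal. Let $V_{m+1}$ be the large $G$-map with radical $V_m$ given by Proposition \ref{large}, and set $U_j=V_j/V_{j-1}$. Fix a countable dense subgroup $G_0$ of $G$. By section \ref{isom}, a polynomial vanishing on the linear lifts of the elements of $G_0$ vanishes on $\widetilde G$, hence on $\OO$.

\emph{Opposition.} Let $(x_i)$ and $(y_l)$ be bases of $V_{m+1}(b)$ and $V_{m+1}(b')$ compatible with the flags. For $g\in\OO$, let $C_j(g)$ be the leading block of size $\dim V_j$ of the matrix $(Q(gx_i,y_l))$. Let $\Delta(g)$ be the product of the real determinants of $C_1(g),\dots,C_m(g)$. Then $\Delta(g)\neq0$ exactly when $(gV_j(b))_{j\leq m}$ and $(V_j(b'))_{j\leq m}$ are opposite. By Witt's theorem, the polynomial $\Delta$ is not identically zero on $\OO$.

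The set of pairs $(b,b')$ with opposite flags is null or conull. If it were null, then for almost every pair $\Delta$ would vanish on the linear lifts of $G_0$. So it is conull.

\emph{An invariant structure on a quotient.} Assume that $(V_j)_{j\leq m}$ is not a chamber. We claim that, for some $j$, the spaces $U_j(b)$ carry one of the following structures, measurably and equivariantly.
\begin{enumerate}[(a)]
\item $j=m+1$, with the non-degenerate form $Q$, which takes positive values.
\item $j\leq m$ and $\dim U_j\geq2$, with a conformal structure, that is a scalar product up to a positive factor.
\item $j\leq m$, with an unordered direct sum decomposition into at least two non-zero subspaces.
\end{enumerate}
If $\dim V_m<p$, we are in case (a). Otherwise $\dim U_j\geq2$ for some $j\leq m$. Apply Theorem \ref{AB} to the finite dimensional symmetric spaces of conformal structures on $U_j(b)$. A point at infinity determines a non-trivial flag of $U_j(b)$, so an invariant section at infinity would contradict the choice of $m$. We thus get an invariant field of flats. If the flats are points, we are in case (b). If not, the operators $q^{-1}q'$, for scalar products $q,q'$ in the flat, commute, are diagonalizable with real eigenvalues, and are not all scalar. Their common eigenspaces give (c). This proves the claim. By ergodicity, the signature in (a) and the dimensions of the summands in (c) are constant.

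\emph{An invariant of pairs.} We now require that the bases induced by $(x_i)$ and $(y_l)$ on $U_j$ be adapted to this structure. In case (a), they have a fixed Gram matrix $J=\mathrm{diag}(1,\pm1,\dots,\pm1)$. In case (b), they are orthonormal up to a common factor. In case (c), the summands are the images of fixed coordinate projections $\pi_1,\dots,\pi_s$.

When $\Delta(g)\neq0$, let $S(g)$ be the Schur complement of $C_{j-1}(g)$ in $C_j(g)$. It is the matrix of $Q$ between
\[gV_j(b)\cap V_{j-1}(b')^\bot\simeq gU_j(b)\quad\text{and}\quad V_j(b')\cap (gV_{j-1}(b))^\bot\simeq U_j(b').\]
It is invertible if $j\leq m$. In cases (a), (b) and (c) respectively, set
\[f(S)=\re\tr(JSJS^*),\qquad f(S)=\frac{\tr\big((SS^*)^2\big)}{(\tr SS^*)^2},\qquad f(S)=\sum_{i,l}\big(\re\tr(\pi_iS\pi_lS^{-1})\big)^2.\]
A change of adapted bases replaces $S$ by $r^*Sr'$, where $r$ and $r'$ preserve the structure. This leaves $f(S)$ unchanged, and so does complex conjugation. Thus $f(S(e))$ is an invariant measurable function of $(b,b')$. By double ergodicity it is a constant $c$.

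Fix a typical pair $(b,b')$. Then $f(S(g))=c$ for every linear lift $g$ of an element of $G_0$. On $\{\Delta\neq0\}$ we can write $f(S(g))=P_1(g)/P_2(g)$, with polynomials $P_1,P_2$ and $P_2$ non-vanishing there. Zariski density applied to $\Delta\cdot(P_1-cP_2)$ gives
\begin{equation}\label{constant}
f(S(g))=c\quad\text{for all }g\in\OO\text{ with }\Delta(g)\neq0.
\end{equation}

\emph{Conclusion.} The stabilizer in $\OO$ of two opposite flags induces the full linear group on each $U_j$, $j\leq m$. It also induces the full isometry group of the orthogonal complement $W$ of the sum of the flags. So in cases (b) and (c), $S(g)$ takes all invertible values. In case (b), $f$ is not constant on the matrices $\mathrm{diag}(t,1,\dots,1)$. In case (c), let $S$ be a hyperbolic rotation of parameter $t$ in a coordinate plane meeting the first two summands. Then $\re\tr(\pi_1S\pi_1S^{-1})=\tr\pi_1+\sinh^2t$, so $f$ is unbounded.

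In case (a), $S(g)$ is the matrix of $Q$ between two families of $W$ with Gram matrix $J$. By Witt's theorem we can make them coincide. We then move the first vector of one family by a hyperbolic rotation towards a negative vector orthogonal to the family. This gives $S=J\,\mathrm{diag}(\cosh t,1,\dots,1)$ and $f(S)=\dim U_j+\sinh^2t$.

Each case contradicts \eqref{constant}. Hence the flag is a chamber.
\end{proof}

\section{Optimality}
\begin{proof}[Proof of Theorem \ref{optimal}]
We use the action of section \ref{tree}, which is geometrically dense by Proposition \ref{treedense}. Let $B=\bo T$ with the harmonic measure of the simple random walk. It is the Poisson boundary of a symmetric measure, hence a strong boundary. The map $\varphi$ of section \ref{tree} is equivariant, so it is the one given by Theorem \ref{main}. Every $\Gamma$-map $F\colon B\to\I_k$ therefore has the form $F(\xi)=\iota_\xi P(\xi)$ with $P(\xi)\subseteq\R^p$.

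Since $\Gamma$ acts by similarities between the spaces $\varphi(\eta)$, their Grassmannians carry invariant metrics. By relative isometric ergodicity, the subspace
\[\varphi(\eta)\cap F(\xi)^\bot=\iota_\eta\big((K(\eta,\xi)P(\xi))^\bot\big)\]
depends only on $\eta$. Hence so does $P'(\eta)=K(\eta,\xi)P(\xi)$. By \eqref{kernel}, $P$ and $P'$ are almost surely constant on each $C_i$, $i\geq1$, and their values satisfy
\[P_l'=u(e_l,e_i)P_i\qquad(i\neq l).\]
The function $u$ is trivial on pairs taken from $\{e_1,e_2,e_4\}$, so $P_1=P_2'=P_4=P_1'$. It is also trivial on all pairs containing $e_1$, so all the $P_i$ and $P_i'$ equal $P_1$. Thus $P_1$ is invariant under every $u_j$, hence under $\mathfrak{so}(p)$. This forces $k=0$ or $k=p$.

In particular there is no $\Gamma$-map from $B$ to the chambers. By Theorem \ref{chambers}, the action is not Zariski dense. By Lemma \ref{density}, it is not Zariski dense in the sense of \cite{DLP} either.
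\end{proof}

\end{document}
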